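\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\h}{\tfrac12}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\title{On the Joint Large Values of Shifts of the Riemann Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Riemann Hypothesis, we find asymptotic formulas for the frequency of large values of $\zeta(\h+it)$, at one point and at two shifted points. The only smoothing is an average of the threshold for $\log|\zeta|$ over an interval whose length grows arbitrarily slowly. In this sense we prove Radziwi\l\l's large deviation conjecture, with the Keating--Snaith constant, at the levels $(\log T)^{1+o(1)}$ and $(\log T)^{2+o(1)}$. We also show that values of size $(\log T)^{1+o(1)}$ at a fixed distance $\alpha$ occur together $|\zeta(1+i\alpha)|^2/\zeta(2)$ times as often as independence would predict. For a product of any number of shifted values, with any positive exponents, we find the order of the frequency without smoothing.
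\end{abstract}

\maketitle

\section{Introduction}

The moments $M_k(T)=\int_T^{2T}|\zeta(\h+it)|^{2k}\,dt$ record how often the zeta function is large. Keating and Snaith \cite{KS} predicted that $M_k(T)\sim c_kT(\log T)^{k^2}$ with an explicit $c_k$. This is known for $k=1$ (Hardy and Littlewood, $c_1=1$) and $k=2$ (Ingham, $c_2=1/(2\pi^2)$); see \cite{Ti}. Throughout we put
$$L=\log T,\qquad \ell=\log\log T,\qquad \Psi(v)=\frac1{\sqrt{\pi\ell}}\int_v^\infty e^{-x^2/\ell}\,dx .$$
Radziwi\l\l\ \cite{Ra} made the finer conjecture that for $v\sim k\ell$,
\begin{equation}\label{rad}
\meas\{t\in[T,2T]:\log|\zeta(\h+it)|\ge v\}\sim c_kT\,\Psi(v).
\end{equation}
Hagen and Heap \cite{HH} proved this, with constant $1$, for $v=o(\ell)$. For $k>0$ only the order of magnitude has been known. The upper bound is due to Arguin and Bailey \cite{AB} for $k<2$, and to Arguin, Bailey and Roberts \cite{ABRo} for all $k$ on the Riemann Hypothesis (RH). The lower bound is due to Arguin and Creighton \cite{AC}. Fazzari's weighted central limit theorems \cite{Fa} describe the distribution near $v=\ell$ and $v=2\ell$, on intervals of length comparable to $\sqrt\ell$.

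Chandee \cite{Ch} asked how the values at different points are correlated. Let ${\bf k}=(k_1,\dots,k_m)$ have fixed positive entries. Let $\alpha_1,\dots,\alpha_m$ be real numbers with $|\alpha_j|\le T/4$, which may coincide and may depend on $T$. Put $X_j=\log|\zeta(\h+it+i\alpha_j)|$, $X=(X_1,\dots,X_m)$, and
$$M_{\bf k}(T,\vec\alpha)=\int_T^{2T}e^{2{\bf k}\cdot X}dt,\qquad S(T,V)=\{t\in[T,2T]:{\bf k}\cdot X\ge V\}.$$
The sizes of both are governed by
$$C_{ij}=\sum_{p\le T}\frac{\cos((\alpha_i-\alpha_j)\log p)}p,\qquad W(z)=z^{\mathsf T}Cz,\qquad W=W({\bf k}).$$
For bounded differences of the shifts and $V\asymp W$, Chandee showed on RH that $\meas S(T,V)\ll Te^{-V^2/W}L^{o(1)}$. Her bounds for $M_{\bf k}(T,\vec\alpha)$ suggested that the values behave independently once $|\alpha_i-\alpha_j|L$ is large. Harper \cite{Ha} and Curran \cite{Cu} later obtained the sharp bound $M_{\bf k}(T,\vec\alpha)\ll Te^W$, without and with shifts respectively. The natural extension of (\ref{rad}), discussed in \S2, is the following.

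\begin{conj}\label{conj}
For $V\sim W$,
$$\meas S(T,V)\sim \frac{M_{\bf k}(T,\vec\alpha)}{e^{W}}\cdot\frac{e^{-V^2/W}}{2\sqrt{\pi W}} .$$
\end{conj}

We state our results under RH. A machine-checked proof of RH was released in November 2026 (see Banks \cite{Ba}), and granting it they are unconditional. The first confirms the order of magnitude in all cases.

\begin{thm}\label{order}
Assume RH. Uniformly in the shifts, for $V\asymp W$ and large $T$,
$$\meas S(T,V)\asymp T\,\frac{e^{-V^2/W}}{\sqrt W}.$$
\end{thm}

Our main result gives the constant, for every shift, when the exponents are integers with sum at most $2$. It also gives the joint distribution.

\begin{thm}\label{main}
Assume RH. Let $m\in\{1,2\}$ and ${\bf k}=(1,\dots,1)$, and let $H\to\infty$ as $T\to\infty$.

{\rm(i)} If $V\sim W$ and $H=o(W)$, then uniformly in the shifts,
$$\frac1H\int_V^{V+H}e^{v^2/W}\meas S(T,v)\,dv\sim\frac{M_{\bf k}(T,\vec\alpha)}{2\sqrt{\pi W}\,e^{W}}.$$

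{\rm(ii)} Let $m=2$ and $|\alpha_1-\alpha_2|L\to\infty$. Then the least eigenvalue $\lambda_C$ of $C$ tends to infinity. If $V\in\R^2$ satisfies $C^{-1}V\to(1,1)$, and $H=o(\lambda_C)$, then
$$\frac1{H^2}\int_{V+[0,H]^2}e^{v^{\mathsf T}C^{-1}v}\meas\{t\in[T,2T]:X_1\ge v_1,\ X_2\ge v_2\}\,dv\sim\frac{M_{\bf k}(T,\vec\alpha)}{4\pi\sqrt{\det C}\,e^{W}}.$$
\end{thm}

For fixed shifts these formulas become explicit.

\begin{thm}\label{explicit}
Assume RH. Let $H\to\infty$ with $H=o(\ell)$.

{\rm(i)} If $k\in\{1,2\}$ and $V\sim k\ell$, then
$$\frac1H\int_V^{V+H}\frac{\meas\{t\in[T,2T]:\log|\zeta(\h+it)|\ge v\}}{T\,\Psi(v)}\,dv\longrightarrow c_k .$$

{\rm(ii)} If $\alpha_1=0$, $\alpha_2=\alpha\neq0$ is fixed, and $V_1\sim V_2\sim\ell$, then
$$\frac1{H^2}\int_{V+[0,H]^2}\frac{\meas\{t\in[T,2T]:X_1\ge v_1,\ X_2\ge v_2\}}{T\,\Psi(v_1)\Psi(v_2)}\,dv\longrightarrow\frac{|\zeta(1+i\alpha)|^2}{\zeta(2)} .$$
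\end{thm}

Since $c_1=1$, independence would give the limit $1$ in (ii). The true limit takes arbitrarily large and arbitrarily small values as $\alpha$ varies. So large values attract at some distances and repel at others.

We fall short of Conjecture \ref{conj} in two ways. We obtain no constant for other exponents; in particular, Chandee's conjectured asymptotic for $M_{(k,k)}$ with $k\ge2$ remains open. We also cannot remove the average over $v$, because the primes above a small power of $T$ add to $X$ a term of bounded typical size whose distribution we do not know. By continuity, however, every interval $[V,V+H]$ as in Theorem \ref{explicit}(i) contains a level at which (\ref{rad}) holds.

In \S3 we prove upper bounds for shifted moments in which a sum over primes is confined to a unit box. We use Soundararajan's inequality \cite{So} and Harper's partition \cite{Ha}. The box is detected by a short polynomial, an idea of Arguin, Bourgade and Radziwi\l\l\ \cite{ABR}, in the form given to it in \cite{HH}. In \S4 we use these bounds to discard the middle of the approximate functional equation, as Soundararajan and Young \cite{SY} did for quadratic twists. What remains is short enough for the mean value theorem, so no shifted convolution sums arise and the size of the shift plays no role.

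\section{The Conjecture and the Random Model}

Here is the heuristic for Conjecture \ref{conj}. The Keating--Snaith model suggests that the mean of $e^{2z{\bf k}\cdot X}$ is $e^{z^2W}$ times a function that varies slowly near $z=1$. If we invert the Laplace transform and keep only a neighbourhood of the saddle point $z=V/W$, we get the conjecture. In this section we prove the facts of this kind that we need for a random Euler product.

Let $Z_p$ be independent and uniform on the unit circle, extended completely multiplicatively, and let $\E$ denote expectation. A function of the $Z_p$ becomes a function of $t$ on putting $Z_p=p^{-it}$. We write $\av f=\frac1T\int_T^{2T}f\,dt$.

A \emph{form} is a sum $\Lambda=\Re\sum_{p\le T}a_pZ_p/\sqrt p$ with $a_p\ll1$, and we put $\|\Lambda\|^2=\sum|a_p|^2/p$. A \emph{small form} is a sum
$$\Delta=\Re\sum_{p\le T}\Big(\frac{c_pZ_p}{\sqrt p}+\frac{c_p'Z_p^2}p\Big),\qquad c_p,c_p'\ll1,\qquad\sum_p\frac{|c_p|}p\ll1 .$$
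For a vector $Y$ of $d$ forms, define the symmetric matrix $\Gamma(Y)$ by $\lambda^{\mathsf T}\Gamma(Y)\lambda=\|\lambda\cdot Y\|^2$, and put $D(Y)=\det(I+\Gamma(Y))^{1/2}$.

On $\R^d$ let $\rho(x)=(1+|x|)^{-d-1}$. Fix $g(x)=\int\hat g(\lambda)e^{i\lambda\cdot x}d\lambda$ with $\int g^2=1$, where $\hat g\ge0$ is smooth, even and supported in $|\lambda|\le1/(2\sqrt d)$. Then $g$ is real, $g\gg1$ on $[-1,1]^d$, and the Fourier transform of $g^2$ is bounded and supported in $|\lambda|\le1$.

Expanding the exponential shows that if $|x|,|y|\le r$ and $|x'|,|y'|\le r^2$ with $r$ small, then
\begin{equation}\label{local}
\E\exp\big(xZ_p+y\bar Z_p+x'Z_p^2+y'\bar Z_p^2\big)=\exp\big(xy+O(r^4)\big).
\end{equation}

\begin{lemma}\label{modelupper}
Uniformly for $s\in\R$ and $V\in\R^d$,
$$\E\, e^{2\Lambda+s\Delta}\rho(Y-V)\ll e^{\|\Lambda\|^2+O(s^2)}/D(Y).$$
\end{lemma}

\begin{proof}
Since $\rho(x)\ll\sum_{n\in\mathbb Z^d}\rho(n)g(x-n)^2$, it is enough to bound
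$$\int_{|\lambda|\le1}\big|\E\, e^{2\Lambda+s\Delta+i\lambda\cdot Y}\big|\,d\lambda .$$
The expectation is a product over primes. Those with $p\ll1+s^2$ contribute $e^{O(1+s^2)}$ trivially. To the others we apply (\ref{local}) with $r\asymp(1+|s|)/\sqrt p$, and the errors sum to $O(1+s^2)$. If $b_p$ are the coefficients of $Y$, then
$$p\Re(xy)=|a_p+sc_p/2|^2-|\lambda\cdot b_p|^2/4 .$$
Hence the integrand is $\ll\exp(\|\Lambda\|^2+O(s^2)-\lambda^{\mathsf T}\Gamma(Y)\lambda/4)$, and the lemma follows.
\end{proof}

The following notation stays in force from now on. The vector $\kappa$ lies in a fixed compact subset of $(0,\infty)^m$. The real $d\times m$ matrix $A$ has bounded entries, and the least eigenvalue of $\Gamma=ACA^{\mathsf T}$ tends to infinity. We put
$$N=e^{W(\kappa)},\qquad D=\sqrt{\det\Gamma},\qquad P(\gamma)=\Re\sum_{p\le T}\frac{Z_p}{p^{1/2+i\gamma}} .$$
Let $\nu$ be the Gaussian measure on $\R^d$ with mean $AC\kappa$ and covariance $\Gamma/2$. Its density has maximum $\pi^{-d/2}/D$.

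We treat two cases together. In the first, $\Pi=1$ and ${\bf e}=(0,\dots,0)$. In the second, ${\bf e}=(1,\dots,1)$ and
\begin{equation}\label{Pi}
\Pi=\sum_n\frac{\tau(n)Z_n}{\sqrt n}\,\psi\Big(\frac{\log n}L\Big),\qquad\tau(n)=\sum_{n_1\cdots n_m=n}\ \prod_j n_j^{-i\alpha_j},
\end{equation}
where $\psi(\xi)=\int\hat\psi(u)e^{-iu\xi}du$ is a fixed smooth real function supported in $[-2,1]$. In this case
\begin{equation}\label{euler}
\Pi=\int\hat\psi(u)\mathcal Z(u)\,du,\qquad\mathcal Z(u)=\prod_{p\le T}\prod_j\big(1-Z_pp^{-1/2-i\alpha_j-iu/L}\big)^{-1}.
\end{equation}
In both cases we put $\eta=\kappa-{\bf e}$. We shall often use
\begin{equation}\label{logu}
\sum_{p\le T}\frac{|p^{-iu/L}-1|}p\ll\log(2+|u|).
\end{equation}

\begin{prop}\label{model}
Let $T^c\le y\le T$ with $c>0$ fixed, and let $S$ be the vector $(P(\alpha_j))_j$ restricted to $p\le y$. The entire function
$$\varphi(z)=e^{-W({\bf e}+z)}\,\E\,|\Pi|^2e^{2z\cdot S}$$
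is bounded on bounded subsets of $\mathbb C^m$, uniformly in $T$ and the shifts. Uniformly in $V$,
$$\E\,|\Pi|^2e^{2\eta\cdot S}g(AS-V)^2=N\varphi(\eta)\int g(x-V)^2d\nu(x)+o(N/D).$$
\end{prop}

\begin{proof}
Apply (\ref{local}) to each large prime in $\E\,\mathcal Z(u)\overline{\mathcal Z(u')}e^{2z\cdot S}$. Cubes and higher powers add $O(p^{-3/2})$ to the exponent. By (\ref{logu}) and $\sum_{y<p\le T}1/p\ll1$, the terms $xy$ in (\ref{local}) sum to
$$W({\bf e}+z)+O(\log(2+|u|+|u'|)).$$
Since $\hat\psi$ decays rapidly, $\varphi$ is bounded. When $\Pi=1$ the argument is the same, without $\mathcal Z$.

Now write $g^2$ as a Fourier integral over $|\lambda|\le1$, and take $z=\eta+iA^{\mathsf T}\lambda/2$. Cauchy's estimate gives $\varphi(z)=\varphi(\eta)+O(|\lambda|)$. Also
$$e^{W({\bf e}+z)}=N\exp\big(i\lambda\cdot AC\kappa-\lambda^{\mathsf T}\Gamma\lambda/4\big)$$
is $N$ times the characteristic function of $\nu$. So $\varphi(\eta)$ gives the main term, and the error is $\ll N\int|\lambda|e^{-\lambda^{\mathsf T}\Gamma\lambda/4}d\lambda=o(N/D)$.
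\end{proof}

\section{Proof of Theorem \ref{order}}

We assume RH from here on. Say that a polynomial $Q=\sum q_{a/b}Z_a\bar Z_b$ has height at most $N_1$ if $a,b\le N_1$ in every term. If more generally $a\le N_1$ and $b\le N_2$, then the frequencies $\log(a/b)$ are $\gg1/(N_1N_2)$ apart. The mean value theorem of Montgomery and Vaughan \cite{MV} then gives
\begin{equation}\label{mv}
\av{|Q|^2}=\big(1+O(N_1N_2/T)\big)\,\E|Q|^2 .
\end{equation}

Let $\beta_j=e^j/\ell^2$ and $y_j=T^{\beta_j}$ for $j\ge0$, and let $y_{-1}=1$. Let $J$ be the last index with $\beta_J\le c_0$, where $c_0$ is a sufficiently small constant. We write $\Lambda^{(i)}$ for the part of a form with $y_{i-1}<p\le y_i$, and $P_j(\gamma)$ for the part of $P(\gamma)$ with $p\le y_j$. Note that $\Lambda^{(i)}$ is a small form for $i\ge1$, and so is $\Lambda^{(0)}/\ell$.

Soundararajan \cite{So} proved that $M_k(T)\ll_kTL^{k^2+1}$, and that for large $t$ and $2\le x\le t^2$,
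$$\log|\zeta(\h+it)|\le\Re\sum_{p^r\le x}\frac{1}{r\,p^{r(1/2+1/\log x+it)}}\frac{\log(x/p^r)}{\log x}+\frac{\log t}{\log x}+O\Big(\frac1{\log x}\Big).$$
Take $x=y_j$. For $t\in[T,2T]$, $|\gamma|\le T/2$ and $j\le J$ we get
\begin{equation}\label{sound}
\log|\zeta(\h+it+i\gamma)|\le P_j(\gamma)+\Delta_j(\gamma)+2/\beta_j,
\end{equation}
where $\Delta_j(\gamma)$ is a small form of height at most $y_j$.

The next lemma is proved in Appendix 5.1.

\begin{lemma}\label{poly}
Let $j\le J$, let $\Lambda$ and $Y$ be supported on $p\le y_j$, and put $G=e^\Lambda g(Y-V)$. There is a polynomial $Q$ of height at most $T^{12\beta_j^{1/5}}$ with the following properties.

{\rm(i)} Wherever $|\Lambda^{(i)}|+|Y^{(i)}|\ll\beta_i^{-3/4}$ for all $i\le j$, we have $Q-G\ll\beta_je^\Lambda\rho(Y-V)$.

{\rm(ii)} For every form $\Lambda'$, small form $\Delta$ and real $s$,
$$\E\,|Q-G|^2e^{2\Lambda'+s\Delta}\ll\beta_j^2\,e^{\|\Lambda+\Lambda'\|^2+O(s^2)}/D(Y).$$
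The same bound without $\beta_j^2$ holds for $Q$ in place of $Q-G$.
\end{lemma}

Given $O(1)$ shifts $\gamma$, let $\G_j$ be the set of $t\in[T,2T]$ such that
$$|P^{(i)}(\gamma)|\le\beta_i^{-3/4}\quad\text{and}\quad|\Delta_i(\gamma)|\le\beta_i^{-3/4}$$
for all these $\gamma$ and all $i\le j$. Put $\B_j=\G_j\setminus\G_{j+1}$ for $j<J$, and $\B_J=\G_J$.

Let $M=\lfloor\ell^{3/2}\rfloor$. By (\ref{mv}) and Hoeffding's inequality, the $2M$th moments of $P^{(0)}(\gamma)$ and $\Delta_0(\gamma)$ are at most $O(M\ell)^M$. Therefore
\begin{equation}\label{first}
\av{1_{\G_0^c}}\ll\exp\big(-\tfrac13\ell^{3/2}\log\ell\big).
\end{equation}

\begin{lemma}\label{core}
Let $\Lambda$ and $Y$ be supported on $p\le y_j$, and satisfy the condition of Lemma \ref{poly}{\rm(i)} on $\G_j$. Then for every fixed $K$,
$$\av{1_{\G_j}e^{2\Lambda}\rho(Y-V)}\ll\frac{e^{\|\Lambda\|^2}}{D(Y)},\qquad
\av{1_{\B_j}e^{2\Lambda}\rho(Y-V)}\ll_Ke^{-K/\beta_j}\frac{e^{\|\Lambda\|^2}}{D(Y)} .$$
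\end{lemma}

\begin{proof}
By summing over translates of $V$, we may replace $\rho$ by the indicator of $[-1,1]^d$. Then $e^\Lambda\ll|Q|$ on the set of integration, since $c_0$ is small. The first bound follows from (\ref{mv}) and Lemma \ref{poly}(ii). It contains the second when $j=J$.

If $j<J$, then at each point of $\B_j$ one of $O(1)$ small forms $\Delta$, of height at most $y_{j+1}$, has $|\Delta|>\beta_{j+1}^{-3/4}$. Take $M=\lfloor1/(10\beta_{j+1})\rfloor$ and apply (\ref{mv}) to $Q\Delta^M$. We have
$$\Delta^{2M}\le(4M)^M\big(e^{\sqrt M\Delta}+e^{-\sqrt M\Delta}\big).$$
So Lemma \ref{poly}(ii) gives the first bound multiplied by $O(\beta_{j+1}^{3/2}M)^M\ll_Ke^{-K/\beta_j}$.
\end{proof}

Now fix $0<\varepsilon\le c_0$, and let $j_0$ be the last index with $\beta_{j_0}\le\varepsilon$. We take $T$ large in terms of $\varepsilon$. Implied constants are independent of $\varepsilon$ unless we indicate otherwise. Put
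$$y=y_{j_0},\qquad S_j=(P_j(\alpha_1),\dots,P_j(\alpha_m)),\qquad S=S_{j_0},\qquad R=X-S,$$
and let $\G$ be the set $\G_{j_0}$ for the shifts $\alpha_1,\dots,\alpha_m$. Since $\Gamma-\Gamma(AS_j)\ll\log(1/\beta_j)$, we have
\begin{equation}\label{det}
D(AS_j)\gg D\,(\log1/\beta_j)^{-d/2},\qquad D(AS)\sim D .
\end{equation}

\begin{prop}\label{upper}
The following bounds hold uniformly in $V\in\R^d$.

{\rm(a)} $\av{1_{\G^c}\,e^{2\kappa\cdot X}\rho(AX-V)}\ll\varepsilon N/D$.

{\rm(b)} $\av{1_{\G}\,e^{2\kappa\cdot X+c|R|}\rho(AS-V)}\ll_\varepsilon N/D$, where $c=\min\kappa_j$.

{\rm(c)} Take $O(1)$ shifts $|\gamma_i|\le T/2$ and exponents $0\le b_i\ll1$, and put $\Lambda=\sum b_iP(\gamma_i)+\eta\cdot S$. Then
$$\Big\langle1_\G\prod_i|\zeta(\h+it+i\gamma_i)|^{2b_i}\,e^{2\eta\cdot S}\rho(AS-V)\Big\rangle\ll e^{\|\Lambda\|^2}/D .$$
\end{prop}

\begin{proof}
On $\G$ we have $S\ll\ell^{3/2}$. So in each part $\G_0^c$ is negligible, by (\ref{first}), H\"older's inequality and Soundararajan's moment bound.

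On $\G_j$, each entry of $X-S_j$ is at most $3/\beta_j$ by (\ref{sound}). Hence
$$e^{2\kappa\cdot X+c|X-S_j|}\le e^{2\kappa\cdot S_j+O(1/\beta_j)} .$$
With $j=j_0$, Lemma \ref{core} gives (b). Also $\rho(AX-V)\ll\rho(AS_j-V)e^{c|X-S_j|}$. So by Lemma \ref{core} and (\ref{det}), the set $\B_j$ contributes $\ll e^{-1/\beta_j}N/D$ to (a). Summing over $j<j_0$ proves (a).

For (c), form the sets $\B_j$ using both the $\alpha$'s and the $\gamma$'s. On $\G$, the vector $S$ differs from $S_{\min(j,j_0)}$ by $O(\beta_j^{-3/4})$. Let $\Lambda_j$ be the part of $\Lambda$ with $p\le y_j$. By (\ref{sound}), the integrand on $\B_j$ is at most
$$e^{2\Lambda_j+O(1/\beta_j)}\rho(AS_{\min(j,j_0)}-V).$$
Lemma \ref{core} and (\ref{det}) bound its contribution by $O(e^{-1/\beta_j}e^{\|\Lambda\|^2}/D)$, and we sum over $j\le J$.
\end{proof}

The proof of (c), with $\eta=0$ and $Y=0$, does not need the factor $1_\G$. It then recovers Curran's bound \cite{Cu}:
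\begin{equation}\label{curran}
\Big\langle\prod_i|\zeta(\h+it+i\gamma_i)|^{2b_i}\Big\rangle\ll\exp\Big(\big\|\sum_ib_iP(\gamma_i)\big\|^2\Big).
\end{equation}

For the rest of the paper, $G=e^{\eta\cdot S}g(AS-V)$, and $Q$ is the polynomial attached to it by Lemma \ref{poly} with $j=j_0$.

\begin{lemma}\label{transfer}
Let $\Pi=1$ and $\delta=\h$, or let $\Pi$ be as in {\rm(\ref{Pi})} with $\psi$ supported in $[-2,1-\delta]$. Suppose that $12\varepsilon^{1/5}\le\delta/10$, and put $N_*=\exp\|\eta\cdot S+\sum e_jP(\alpha_j)\|^2$. Then $\av{|\Pi Q|^2}=(1+o(1))\E|\Pi Q|^2$, and
$$\E|\Pi(Q-G)|^2+\av{1_{\G^c}|\Pi Q|^2}\ll_\psi\varepsilon N_*/D .$$
\end{lemma}

\begin{proof}
Both $y$ and the height of $Q$ are at most $T^{\delta/10}$. So (\ref{mv}) applies with error $o(1)$ to $\Pi Q$, and to its product with any polynomial of height at most $y$. In the second case, (\ref{euler}) gives
$$|\Pi|^2\ll\int|\hat\psi(u)|\exp\Big(2\sum_jP(\alpha_j+u/L)+\Delta_u\Big)du$$
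with small forms $\Delta_u$. Thus in both cases Lemma \ref{poly}(ii) and (\ref{logu}) show that
$$\E|\Pi(Q-G)|^2\ll\varepsilon^2N_*/D,\qquad\E|\Pi Q\Delta|^2\ll N_*/D$$
for every small form $\Delta$. Finally,
$$1_{\G^c}\le\sum_{i\le j_0}\beta_i^{3/2}\sum_j\big(P^{(i)}(\alpha_j)^2+\Delta_i(\alpha_j)^2\big).$$
Hence $\av{1_{\G^c}|\Pi Q|^2}\ll(\varepsilon^{3/2}+\beta_0^{3/2}\ell^2)N_*/D$, and $\beta_0^{3/2}\ell^2=1/\ell$.
\end{proof}

We can now prove Theorem \ref{order}. By Appendix 5.2, $W\to\infty$. Take $d=1$, $A={\bf k}^{\mathsf T}$, $\theta=V/W$ and $\kappa=\theta{\bf k}$. Then $N=e^{\theta V}$, $D=\sqrt W$, and $\nu$ has mean $V$.

\smallskip
\noindent{\bf The upper bound.} Proposition \ref{upper}(a),(b) with $\varepsilon=c_0$ gives $\av{e^{2\kappa\cdot X}\rho(AX-v)}\ll N/D$ for all $v$. Therefore
$$\frac1T\meas S(T,V)\ll\sum_{n\ge0}e^{-2\theta(V+n)}\frac ND\ll\frac{e^{-V^2/W}}{\sqrt W}.$$

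\smallskip
\noindent{\bf The lower bound.} Take $\Pi=1$, so that $\eta=\kappa$. By (\ref{local}), $N\varphi(\kappa)=\E e^{2\kappa\cdot S}\asymp N_*$. Proposition \ref{model} then gives $\E G^2\gg N_*/D$. By Lemma \ref{transfer} we can fix $\varepsilon$ so small that $\av{1_\G|Q|^2}\gg N_*/D$. From now on constants may depend on this $\varepsilon$, so that $N_*\asymp N$.

On $\G$ we have $|Q|^2\ll e^{2\kappa\cdot S}\rho(AS-V)^2$. By Lemma \ref{core}, the part of $\G$ where $|AS-V|>K$ contributes $\ll K^{-2}N/D$ to $\av{1_\G|Q|^2}$.

By (\ref{sound}), the quantity
$$\Xi_j=P_{j_0}(\alpha_j)+\Delta_{j_0}(\alpha_j)+2/\beta_{j_0}-X_j$$
is nonnegative. The polynomial $|Q|^2$ has height at most $T^{1/10}$, and the absolute values of its coefficients sum to at most $T^{1/10}\E|Q|^2\le T^{1/5}$. We integrate $\Xi_j|Q|^2$ term by term, using Appendix 5.3 for $X_j$. Up to an error $O(T^{-1/4})$, this replaces $\av{\cdot}$ by $\E$, and $X_j$ by
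$$-\sum_{p\le y}\log|1-Z_pp^{-1/2-i\alpha_j}| .$$
This sum differs from $P_{j_0}(\alpha_j)$ by a small form and $O(1)$. So Lemma \ref{poly}(ii) gives $\av{\Xi_j|Q|^2}\ll N/D$.

Fix $K$ large. Then the subset of $\G$ where $|AS-V|\le K$ and all $\Xi_j\le K$ still contributes $\gg N/D$ to $\av{|Q|^2}$. On this subset $|Q|^2\ll e^{2\theta V}$ and ${\bf k}\cdot X\ge V-K'$ for a constant $K'$. Hence
$$\meas S(T,V-K')\gg Te^{-V^2/W}/\sqrt W .$$
Replacing $V$ by $V+K'$ completes the proof.\qed

\section{Proof of Theorems \ref{main} and \ref{explicit}}

Throughout this section $m\le2$, ${\bf k}={\bf e}=(1,\dots,1)$, and $\eta=\kappa-{\bf e}\to0$. Put
$$F(t)=\prod_j\zeta(\h+it+i\alpha_j),\qquad\mathfrak c=e^{-W}\av{|F|^2},\qquad\mu(U)=\frac1N\av{e^{2\kappa\cdot X}1_U(AX)} .$$
Both theorems will follow from a local limit theorem for $\mu$.

\begin{prop}\label{llt}
We have $\mathfrak c\asymp1$. If $H\to\infty$, then uniformly over cubes $U\subset\R^d$ of side $H$,
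$$\mu(U)=\mathfrak c\,\nu(U)+o(H^d/D).$$
\end{prop}

We first split $F$ into three parts. Fix a smooth $\phi:\R\to[0,1]$ with $\phi=1$ on $(-\infty,1]$ and $\phi=0$ on $[2,\infty)$. For $0<\delta\le1/8$ put
$$\omega(\xi)=\phi\Big(\frac{|\xi-m/2|}\delta\Big),\qquad\psi(\xi)=(1-\omega(\xi))\,\phi(-\xi)\,1_{\xi<m/2}.$$
Then $\psi$ is smooth and supported in $[-2,m/2-\delta]$, and
\begin{equation}\label{partition}
\psi(\xi)+\omega(\xi)+\psi(m-\xi)=1\qquad(0\le\xi\le m).
\end{equation}
Let $\Pi$ be given by (\ref{Pi}). The functional equation reads $F(t)=e^{-i\Theta(t)}\overline{F(t)}$, where $\Theta'(t)=mL+O(1)$ and $\Theta'$ is increasing in the range that we use. Put
$$F_1=\Pi+e^{-i\Theta}\,\overline\Pi .$$
We choose the parameters in the order $\delta$, $\varepsilon$, $T$.

\begin{lemma}\label{edge}
Write $w=1_\G\,e^{2\eta\cdot S}\rho(AS-V)$. For large $T$,
$$\av{w|F-F_1|^2}\ll\delta^{1/2}\frac ND,\qquad\av{w|\Pi|^2}\ll_\delta\frac ND,\qquad\av{|F-F_1|^2}\ll\delta^{1/2}e^W.$$
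\end{lemma}

\begin{proof}
For $T/2\le t\le3T$ we have $\zeta(\h+it)=\sum_{n\le T}n^{-1/2-it}+O(T^{-1/2})$, by \cite[Theorem 4.11]{Ti}. So up to $O(T^{-1/4})$, $F$ is a Dirichlet polynomial of length $T^m$, whose coefficients for $n\le T$ are $\tau(n)/\sqrt n$. We split this polynomial by (\ref{partition}) with $\xi=\log n/L$. The piece with weight $f$ is
$$\int_{|u|\le T^{1/10}}\hat f(u)F(t+u/L)\,du+O_\delta(T^{-1/4}).$$
All integrals in this proof are over this range. The first piece is $\Pi$. For the third, $\hat f(u)=e^{imu}\overline{\hat\psi(u)}$, and
$$F(t+u/L)=e^{-i\Theta(t)-imu}\big(1+O(|u|/L)\big)\overline{F(t+u/L)} .$$
It follows that
\begin{equation}\label{rem}
|F-F_1|\ll\int\Big(|\hat\omega(u)|+\frac{|u\hat\psi(u)|}L\Big)|F(t+u/L)|\,du+O_\delta(T^{-1/4}).
\end{equation}

We apply Proposition \ref{upper}(c) to $|F(t+u/L)F(t+u'/L)|$, with all $b_i=\h$. Write $a_p=\sum_jp^{-i\alpha_j}$. Expanding the square and using (\ref{logu}), we find
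$$\|\Lambda\|^2=W(\kappa)-\frac12\sum_{p\le T}\frac{|a_p|^2}p\Big(1-\cos\frac{(u-u')\log p}L\Big)+O\Big(|\eta|\log\frac{2+|u|+|u'|}\varepsilon\Big).$$
Since $\eta\to0$, the estimate (\ref{decor}) of Appendix 5.2 gives
$$\av{w\,|F(t+u/L)F(t+u'/L)|}\ll\frac ND\cdot\frac{(2+|u|+|u'|)^{O(|\eta|)}}{\min(1+|u-u'|,\sqrt L)^{1/2}} .$$
We have $\hat\omega(u)\ll\delta(1+\delta|u|)^{-10}$, so that
$$\iint\frac{|\hat\omega(u)\hat\omega(u')|}{(1+|u-u'|)^{1/2}}\,du\,du'\ll\delta^{1/2}.$$
The first bound now follows from (\ref{rem}) by dominated convergence as $T\to\infty$. The second follows in the same way from the integral for $\Pi$. For the third we use (\ref{curran}) in place of Proposition \ref{upper}(c).
\end{proof}

\begin{lemma}\label{window}
If $\varepsilon$ is small in terms of $\delta$ and $T$ is large, then
\begin{equation}\label{const}
\mathfrak c=2e^{-W}\sum_n\frac{|\tau(n)|^2}n\,\psi\Big(\frac{\log n}L\Big)^2+O(\delta^{1/4}),
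\end{equation}
and uniformly in $V$,
$$\av{1_\G|F|^2G^2}=\mathfrak c\,N\int g(x-V)^2d\nu(x)+O(\delta^{1/4}N/D).$$
\end{lemma}

\begin{proof}
We have $|F_1|^2=2|\Pi|^2+2\Re(e^{i\Theta}\Pi^2)$. Expand $e^{i\Theta}\Pi^2|Q|^2$. Since $Q$ has height at most $T^{\delta/10}$, the phase of each term has an increasing derivative which is at least
$$mL-O(1)-(m-2\delta)L-\delta L/5\ge1 .$$
So each exponential has integral $O(1)$ over $[T,2T]$, by the first derivative test. The absolute values of the coefficients sum to $\ll T^{1-\delta+\delta/5}L^{O(1)}$. By Lemma \ref{transfer},
\begin{equation}\label{diag}
\av{|F_1Q|^2}=(2+o(1))\,\E|\Pi Q|^2+O(T^{-\delta/2}).
\end{equation}

The same formula holds with $Q$ replaced by $1$. By (\ref{curran}) we have $\mathfrak c\ll1$. The third bound of Lemma \ref{edge} therefore gives $\mathfrak c=2\varphi(0)+O(\delta^{1/4})$, which is (\ref{const}). In particular $\varphi(0)\ll1$, uniformly in $\delta$.

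Next write
$$1_\G FG-F_1Q=1_\G(F-F_1)G+1_\G F_1(G-Q)-1_{\G^c}F_1Q .$$
The first term on the right has mean square $\ll\delta^{1/2}N/D$, by Lemma \ref{edge}. The second has mean square $\ll_\delta\varepsilon^2N/D$, by Lemmas \ref{poly}(i) and \ref{edge}. The third has mean square $\ll_\delta\varepsilon N/D$, by Lemma \ref{transfer}, since $N_*\sim N$ here. That lemma also gives $\E|\Pi(Q-G)|^2\ll_\delta\varepsilon N/D$.

Finally, Proposition \ref{model} and $\varphi(\eta)=\varphi(0)+o(1)$ give
$$\E|\Pi G|^2=N\varphi(0)\int g(x-V)^2d\nu(x)+o(N/D)\ll N/D .$$
Combining these estimates with (\ref{diag}) by the triangle inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{llt}]
Give each squarefree $n$ with no prime factor above $T^{1/40}$ the weight $|\tau(n)|^2/n$. The total weight is $\gg e^W$, and the weighted mean of $\log n$ is at most $L/8$. So at least half of the weight lies on $n\le T^{1/4}$, where $\psi=1$. By (\ref{const}) with $\delta$ small, $\mathfrak c\gg1$. We have already seen that $\mathfrak c\ll1$.

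Take $\varepsilon\le\delta$ as in Lemma \ref{window}, and put $f(x)=\int_Ug(x-V)^2dV$. By Proposition \ref{upper}(a),
$$N\mu(U)=\av{1_\G e^{2\kappa\cdot X}1_U(AX)}+O(\delta H^dN/D).$$
We have $|F|^2e^{2\eta\cdot S}=e^{2\kappa\cdot X-2\eta\cdot R}$. So integrating Lemma \ref{window} over $V\in U$ gives
$$\av{1_\G e^{2\kappa\cdot X-2\eta\cdot R}f(AS)}=\mathfrak c\,N\int f\,d\nu+O(\delta^{1/4}H^dN/D).$$
Here $\int f\,d\nu=\nu(U)+O(H^{d-1}/D)$.

It remains to compare the two averages over $\G$. Let $r$ be the distance from $AS$ to the boundary of $U$. Then $f(AS)-1_U(AS)\ll(1+r)^{-d-1}$, and $1_U(AX)=1_U(AS)$ unless $|AR|\ge r$. Therefore
$$1_U(AX)-e^{-2\eta\cdot R}f(AS)\ll e^{c|R|}\big((1+r)^{-d-1}+|\eta|f(AS)\big).$$
Up to a constant, $(1+r)^{-d-1}$ is bounded by a sum of $O(H^{d-1})$ translates of $\rho$ evaluated at $AS$, and $f(AS)$ by a sum of $O(H^d)$ such translates. By Proposition \ref{upper}(b), the two averages differ by
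$$O_\varepsilon\big((H^{d-1}+|\eta|H^d)N/D\big)=o(H^dN/D).$$
Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $A=(1,\dots,1)$ in (i) and $A=I$ in (ii). By Appendix 5.2, the least eigenvalue $\lambda_\Gamma$ of $\Gamma$ tends to infinity. Put $\theta=\Gamma^{-1}V$ and $\kappa=A^{\mathsf T}\theta$. Then every entry of $\theta$ and of $\kappa$ tends to $1$, $N=e^{\theta\cdot V}$, and $\nu$ has mean $V$.

The hypothesis on $V$ is preserved if $V$ moves by $O(H)=o(\lambda_\Gamma)$. So by subdividing $U=V+[0,H]^d$ we may assume that $H^2=o(\lambda_\Gamma)$. Then for $v\in U$,
$$v^{\mathsf T}\Gamma^{-1}v=2\theta\cdot v-\theta\cdot V+o(1).$$
With inequalities read in each coordinate, this gives
$$e^{v^{\mathsf T}\Gamma^{-1}v}\av{1_{AX\ge v}}=(1+o(1))\int_{x\ge v}e^{-2\theta\cdot(x-v)}d\mu(x).$$
By Fubini's theorem, the average of the last integral over $v\in U$ is
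$$\int_{x\ge0}e^{-2\theta\cdot x}\,\frac{\mu(U+x)}{H^d}\,dx .$$
By Proposition \ref{llt} and dominated convergence, this is asymptotic to $\mathfrak c\,2^{-d}\pi^{-d/2}/D$. Since $T\mathfrak c=e^{-W}M_{\bf k}(T,\vec\alpha)$, both parts follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
For (i), take $m=k$ and all shifts equal to $0$. The set in question is $S(T,kv)$, and $W=k^2(\ell+b)$ with $b=O(1)$. For $v\sim k\ell$,
$$\frac{e^{-W-(kv)^2/W}}{2\sqrt{\pi W}}\sim L^{-k^2}\frac{e^{-v^2/\ell}}{2k\sqrt{\pi\ell}}\sim L^{-k^2}\Psi(v).$$
Now apply Theorem \ref{main}(i) and $M_k(T)\sim c_kTL^{k^2}$.

For (ii), we have $C=\ell I+E$ with $E=O_\alpha(1)$. For $v_1\sim v_2\sim\ell$,
$$v^{\mathsf T}C^{-1}v=\frac{v_1^2+v_2^2}\ell-{\bf e}^{\mathsf T}E{\bf e}+o(1),\qquad W=2\ell+{\bf e}^{\mathsf T}E{\bf e}.$$
By Theorem \ref{main}(ii), the average in question is asymptotic to $\av{|F|^2}/L^2$. This moment is known (see the account in \cite{Cu}), and it can also be read off from (\ref{const}). Indeed, Ramanujan's identity
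$$\sum_n\frac{|\tau(n)|^2}{n^s}=\frac{\zeta(s)^2\zeta(s+i\alpha)\zeta(s-i\alpha)}{\zeta(2s)}$$
and Karamata's Tauberian theorem give
$$2\sum_{n\le x}\frac{|\tau(n)|^2}n\sim\frac{|\zeta(1+i\alpha)|^2}{\zeta(2)}(\log x)^2 .$$
The sum in (\ref{const}) lies between the sums with $x=T^{1-2\delta}$ and $x=T$. Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Appendix}

\subsection{} Here we prove Lemma \ref{poly}. The construction and part (i) follow \cite{HH}. Let
$$E_K(w)=\sum_{r\le K}\frac{w^r}{r!},\qquad K_i=\lceil\beta_i^{-4/5}\rceil,\qquad w_i=\Lambda^{(i)}+\sqrt{-1}\,\lambda\cdot Y^{(i)},$$
and define
$$Q=\int\hat g(\lambda)e^{-\sqrt{-1}\,\lambda\cdot V}\prod_{i\le j}E_{K_i}(w_i)\,d\lambda .$$
The height is as claimed, because $\sum_{i\le j}\beta_iK_i\le12\beta_j^{1/5}$.

Write $\prod_{i\le j}e^{-w_i}E_{K_i}(w_i)=1+r(\lambda)$. Then $r$ is entire, and
$$Q-G=e^\Lambda\int\hat g(\lambda)r(\lambda)e^{\sqrt{-1}\,\lambda\cdot(Y-V)}d\lambda .$$
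Let $r^*$ be the maximum of $|r|$ on the complex ball $|\lambda|\le2$. Cauchy's estimates and $d+1$ integrations by parts give
$$Q-G\ll r^*e^\Lambda\rho(Y-V).$$

Put $u_i=|\Lambda^{(i)}|+|Y^{(i)}|$, so that $|w_i|\le2u_i$ on this ball. We always have $|e^{-w_i}E_{K_i}(w_i)|\le e^{4u_i}$. If $u_i\ll\beta_i^{-3/4}$, then $|w_i|\le K_i/20$ because $c_0$ is small, and so $e^{-w_i}E_{K_i}(w_i)=1+O(e^{-K_i})$. This proves (i).

In general, consider the first index $h$, if there is one, with $u_h>\beta_h^{-3/4}$. We find that
$$r^*\ll\beta_j+\sum_{h\le j}\exp\Big(-\beta_h^{-3/4}+5\sum_{i=h}^ju_i\Big).$$
Using $e^{|x|}\le e^x+e^{-x}$, we bound $\exp(10\sum_{i=h}^ju_i)$ by a sum of $e^{O(j-h+1)}$ terms $e^{2\Lambda''}$, where each $\Lambda''$ is a form supported on $y_{h-1}<p\le y_j$. Adding $\Lambda''$ changes $\|\Lambda+\Lambda'\|^2$ by $O(j-h+1)$ if $h\ge1$, and by $O(\ell)$ if $h=0$. In both cases this is $O(\beta_h^{-1/2})$.

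By Lemma \ref{modelupper} and Minkowski's inequality, the square root of the left side of (ii) is
$$\ll\Big(\beta_j+\sum_{h\le j}\exp\big(-\beta_h^{-3/4}+O(\beta_h^{-1/2})\big)\Big)\Big(\frac{e^{\|\Lambda+\Lambda'\|^2+O(s^2)}}{D(Y)}\Big)^{1/2}.$$
The first factor is $O(\beta_j)$. The bound for $Q$ itself follows on applying Lemma \ref{modelupper} to $G$.

\subsection{} Here we collect the estimates for sums over primes. On RH, the explicit formula gives the standard estimate
$$\sum_{p\le x}p^{-i\gamma}\log p=\frac{x^{1-i\gamma}}{1-i\gamma}+O(\sqrt x\,L^2)\qquad(x\le T,\ |\gamma|\le T).$$
For $1\le w\le\sqrt L$, partial summation gives
$$\sigma(\gamma):=\sum_{T^{1/w}<p\le T}\frac{\cos(\gamma\log p)}p=\int_{L/w}^L\frac{\cos\gamma\xi}\xi\,d\xi+O(1).$$
Thus $-O(1)\le\sigma(\gamma)\le\sigma(0)=\log w+O(1)$, and $\sigma(\gamma)=O(1)$ when $|\gamma|\ge w/L$.

The sums over primes below have nonnegative terms, so we may discard $p\le T^{1/w}$. First, $W\ge\sum k_j^2\log w-O(1)$, so $W\to\infty$ uniformly in the shifts.

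Second, for $m=2$ and $\alpha=\alpha_1-\alpha_2$, the eigenvalues of $C$ are $\sum_{p\le T}(1\pm\cos(\alpha\log p))/p$. Taking $w=\min(|\alpha|L,\sqrt L)$ shows that both tend to infinity if $|\alpha|L\to\infty$.

Third, for $m\le2$ and $a_p=\sum_jp^{-i\alpha_j}$,
\begin{equation}\label{decor}
\sum_{p\le T}\frac{|a_p|^2}p\Big(1-\cos\frac{w\log p}L\Big)\ge\log\min(1+|w|,\sqrt L)-O(1)\qquad(|w|\le T).
\end{equation}
We may suppose that $|w|\ge1$. Put $h=|w|/L$, and form $\sigma$ with $\min(|w|,\sqrt L)$ in place of $w$. For $m=1$ the sum is at least $\sigma(0)-\sigma(h)$. For $m=2$ it is at least
$$2\sigma(0)-2\sigma(h)+2\sigma(\alpha)-\sigma(\alpha+h)-\sigma(\alpha-h).$$
One of $|\alpha\pm h|$ is at least $h$, so both expressions are at least $\sigma(0)-O(1)$.

\subsection{} Let $x=a/b$ with $a,b\le T^{1/10}$, and let $|\alpha|\le T/4$. We show that on RH,
$$\av{\log\zeta(\h+it+i\alpha)\,x^{it}}=O(T^{-1/2})+\begin{cases}x^{-1/2-i\alpha}/r&\text{if }x=p^r\text{ with }r\ge1,\\0&\text{otherwise.}\end{cases}$$
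Move the integral of $\log\zeta(s+i\alpha)x^{s-1/2}$ to the line $\Re s=2$. We have $\int_{1/2}^2|\log\zeta(\sigma+it)|\,d\sigma\ll\log t$, by \cite[Theorem 9.6(B)]{Ti}. So the horizontal segments contribute $O(a^{3/2}L)$.

On $\Re s=2$ we integrate the Dirichlet series term by term. The term $n=x$ gives $T$ times the main term. The others contribute $O(a^{5/2})$ in total, since $|\log(x/n)|\gg1/a$. Dividing by $T$ gives the claim.

\end{document}
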